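\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Dc}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Singularities of the $H^p(d\mu)$-gradient flow for area]{On singularities of the $H^p(d\mu)$-gradient flow for the area functional}
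\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $H^1(ds)$-gradient flow of length, studied by Schrader, Wheeler and Wheeler, never becomes singular: each immersed closed plane curve generates an eternal family of immersions. We show that this is special to curves, and that raising the order of the metric does not restore it. For all $n\ge2$, $p\ge1$ and $k\ge2$ we construct a closed $C^k$ immersed hypersurface of $\R^{n+1}$ whose $H^p(d\mu)$-gradient flow of area, $\partial_tX=(1-\Delta)^{-p}\vec H$, becomes singular in finite time. Position and velocity stay bounded in $C^k$ while an Enneper surface contracts to a branch point. For surfaces in $\R^4$ we also obtain finite time singularities from $C^\infty$ initial data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed $n$-manifold. An immersion $X:M\to\R^N$ induces a metric $g$, a measure $\mu$ and a Laplace--Beltrami operator $\Delta$, and has mean curvature vector $\vec H=\Delta X$. The area functional and its first variation are
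\[
\mathcal A(X)=\int_Md\mu,\qquad d\mathcal A_XV=-\int_M\ip{\vec H,V}\,d\mu .
\]
To turn $d\mathcal A$ into a vector field we use the reparametrisation invariant Sobolev metrics (see Bauer--Harms--Michor \cite{BHM11,BHM20})
\[
\ip{V,W}_{H^p(d\mu)}=\int_M\ip{(1-\Delta)^pV,W}\,d\mu,\qquad p=0,1,2,\dots
\]
The resulting gradient flow is
\begin{equation}\label{flow}
\partial_tX=R_X^p\vec H,\qquad R_X:=(1-\Delta)^{-1}.
\end{equation}
For $p\ge1$ we call it the \emph{$H^p(d\mu)$ mean curvature flow}.

\subsection{The gradient flow for area in the $L^2(d\mu)$ metric}

For $p=0$, equation \eqref{flow} is the mean curvature flow. It contracts convex hypersurfaces to round points (Huisken \cite{Hu}), but in general singularities form before the area is used up (see Grayson \cite{Gr}). The underlying Riemannian distance vanishes identically, by a theorem of Michor--Mumford \cite{MM}. It is therefore natural to ask how the flow behaves for $p\ge1$, and first of all whether the singularities disappear.

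\subsection{The gradient flow for length in the $H^1(ds)$ metric}

For curves they do.

\begin{theorem}[Schrader--Wheeler--Wheeler \cite{SWW}]\label{TMcurves}
Let $n=p=1$ and $k\ge1$. Every $C^k$ immersion $\Sp^1\to\R^2$ is the initial value of a unique solution of \eqref{flow}, which is defined for all $t\in\R$ and consists of $C^k$ immersions. It converges to a constant map as $t\to\infty$.
\end{theorem}

Scale-homogeneous variants are treated in \cite{SWW2}. The reason that a curve stays immersed is simple. The velocity is $R_X^pX-R_X^{p-1}X$, and on a curve $R_X$ commutes with the arclength derivative and does not increase the supremum norm. So the arclength derivative of the velocity is at most $2$ in norm, whatever the geometry.

\begin{remark}
For surfaces, Sobolev gradient descent of area is an established numerical tool; see Pinkall--Polthier \cite{PP}, Renka--Neuberger \cite{RN} and Eckstein et al.\ \cite{EPTKD}. We know of no earlier result that decides whether solutions of \eqref{flow} are global when $n\ge2$ and $p\ge1$.
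\end{remark}

\subsection{The gradient flow for area in the $H^p(d\mu)$ metric}

Along \eqref{flow} the integral $\int\norm{\partial_tX}^2_{H^p(d\mu)}dt$ is bounded by the initial area. One might therefore expect Theorem \ref{TMcurves} to extend to higher dimensions, at least for $p>\frac n2+1$. Our main result is that it fails in every dimension $n\ge2$, for every order $p$, and in every class $C^k$.

\begin{theorem}\label{TMmain}
Let $n\ge2$, $p\ge1$, $k\ge2$ be integers and let $\Sigma$ be a closed connected oriented surface. Put $M=\Sigma$ if $n=2$ and $M=\Sigma\times\Sp^{n-2}$ if $n\ge3$. There are $t_0>0$, a positive integer $m$, a point $o\in\Sigma$ and a map
\[
X\in C^1\big([-t_0,t_0];C^k(M,\R^{n+1})\big)
\]
with the following properties.
\begin{enumerate}
\item[(i)] For $t\ne0$, $X(t)$ is an immersion and \eqref{flow} holds.
\item[(ii)] $X(0)$ is smooth. It is an immersion except at $o$ (along $\{o\}\times\Sp^{n-2}$ if $n\ge3$), where it is branched with $2m+1$ sheets.
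\item[(iii)] As $t\to0$, the maximum norm of the second fundamental form is comparable to $|t|^{-2-1/m}$. Dilated by this factor about the image of a point over $o$, the hypersurfaces converge locally to the product of $\R^{n-2}$ and the Enneper surface of order $m$.
\end{enumerate}
In particular, the $H^p(d\mu)$ mean curvature flow of $X(-t_0)$ becomes singular in finite time, and that of $X(t_0)$ becomes singular in finite backward time.
\end{theorem}

The integer $k$ is arbitrary, but we do not prove that $X(-t_0)$ can be taken $C^\infty$. With one more codimension a different argument gives smooth data.

\begin{theorem}\label{TMsmooth}
For every $p\ge1$ there is a $C^\infty$ immersion $\Sp^2\to\R^4$ whose $H^p(d\mu)$ mean curvature flow has finite maximal time of existence.
\end{theorem}

The mechanism is conformal invariance. On a surface, $R_X$ depends only on the conformal class and the area form, and it remains well behaved when the area form acquires a zero. The velocity does not notice an approaching branch point, and has no reason to slow down. In $\R^3$ a branch point can be approached through Enneper surfaces, in a family which is quadratic in $t$ and solves the flow to leading order.

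Two difficulties remain. The first is that the flow is nonlocal. The velocity near $o$ is dictated by the rest of the surface, which must be designed to supply exactly the velocity and acceleration of the Enneper family. We do this in Section \ref{SNbranched} by crumpling a distant part of the surface. This decouples the induced metric from the position vector and makes the design problem triangular. The second is that the linearised flow has size $1/|t|$, so perturbations may grow like a power of $|t|$. Our approximate solution tolerates any power less than $3$. The pointwise estimate gives $4$, and we lower this to $8/3$ by adding a null Lagrangian (Section \ref{SNenneper}). In Section \ref{SNflow} we then solve the flow away from the singular time. Theorem \ref{TMsmooth} is proved in Section \ref{SNsmooth}.

\begin{remark}
Several ideas are borrowed. The crumpling is one step of the construction of Nash \cite{Na} and Kuiper \cite{Ku}, in the form given by Conti--De Lellis--Sz\'ekelyhidi \cite{CDS}. Solving away from the singular time and concluding by compactness goes back to Merle \cite{Me}. Singularities modelled on minimal hypersurfaces were constructed for the mean curvature flow by Vel\'azquez \cite{Ve}, and contracting Enneper surfaces are a familiar source of non-compactness for conformal immersions (see for example \cite{PT}).
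\end{remark}

\begin{remark}
Our examples have self-intersections and are specially tuned. We make no claim about embedded or generic initial data, nor about metrics built from full covariant derivatives and curvature weights, such as those of Bauer--Maor--Wirth \cite{BMW}.
\end{remark}

\section{Local existence and symmetries}

From now on $p\ge1$. We set $\delta=1$ if $p=1$ and $\delta=0$ otherwise.

\subsection{Existence and uniqueness}

Fix a smooth background metric $\bar g$, with measure $\bar\mu$, connection $\nabla$ and codifferential $d^*$. Put $\rho=d\mu/d\bar\mu$ and $a=\rho g^{-1}$, the latter regarded through $\bar g$ as an endomorphism of $1$-forms. Then $-\rho\Delta f=d^*(a\,df)$, and $\rho$ and $a$ are smooth functions of $dX$.

\begin{proposition}\label{PNlocal}
Let $k\ge1$ and $0<\alpha<1$. The right hand side of \eqref{flow} is a smooth vector field on the open set of immersions in $C^{k,\alpha}(M,\R^N)$. Hence every such immersion has a unique maximal flow, and the flow commutes with diffeomorphisms of $M$ and isometries of $\R^N$. The maximal $C^{1,\alpha}$ flow of a smooth immersion is smooth.
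\end{proposition}

\begin{proof}
The function $w=R_Xf$ solves $d^*(a\,dw)+\rho w=\rho f$. By Schauder theory the operator on the left is an isomorphism from $C^{k,\alpha}$ onto $d^*C^{k-1,\alpha}+C^{k-1,\alpha}$. It depends smoothly on $X$, and so does its inverse. Thus $R_X^p\vec H=R_X^pX-R_X^{p-1}X$ is smooth in $X$, and the Picard--Lindel\"of theorem applies. The symmetries follow from uniqueness.

For the last claim we argue as Ebin--Marsden \cite{EM}. If $X_0$ is smooth and $\phi_\tau$ is a smooth finite-dimensional family of diffeomorphisms, then $\tau\mapsto X_0\circ\phi_\tau$ is smooth into $C^{1,\alpha}$. By smooth dependence on initial data, so is $(t,\tau)\mapsto X(t)\circ\phi_\tau$. Hence $X$ is smooth.
\end{proof}

\subsection{Hypersurfaces of revolution}

Let $X=(X^1,X^2,X^3):\Sigma\to\R^3$ be an immersion. From here on $\bar g$, $\rho$ and $a$ refer to $\Sigma$. As functions of $dX$, $\rho$ is then homogeneous of degree two and $a$ of degree zero. For $n\ge3$ and $\kappa>0$ with $1+\kappa X^1>0$, consider the hypersurface
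\begin{equation}\label{spin}
\Sigma\times\Sp^{n-2}\ni(x,\nu)\longmapsto\big((\kappa^{-1}+X^1(x))\nu,\;X^2(x),\;X^3(x)\big)\in\R^{n+1}.
\end{equation}
Its metric is $g+(\kappa^{-1}+X^1)^2g_{\Sp^{n-2}}$. We identify $u:\Sigma\to\R^3$ with the vector field $(u^1\nu,u^2,u^3)$. Put $q=\kappa/(1+\kappa X^1)$, $\omega=(1+\kappa X^1)^{n-2}$ and
\[
\sA=\omega a,\qquad \sC=\omega\rho,\qquad \sB=\sC\big(I+(n-2)q^2e_1\otimes e_1\big),\qquad \sD=(n-2)q\,\sC e_1 .
\]
Since $-\Delta_{\Sp^{n-2}}\nu=(n-2)\nu$, the operator $\sC(1-\Delta)$ of the hypersurface acts on such fields as $P_Xu:=d^*(\sA\,du)+\sB u$, and $-\sC\vec H=d^*(\sA\,dX)+\sD$. So the fields $u_j=u_j[X]=(1-\Delta)^{-j}\vec H$ are determined by
\begin{equation}\label{system}
P_Xu_1=-d^*(\sA\,dX)-\sD,\qquad P_Xu_j=\sC u_{j-1}\quad(2\le j\le p),
\end{equation}
and the hypersurface moves by \eqref{flow} exactly when
\begin{equation}\label{reduced}
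\partial_tX=u_p[X].
\end{equation}
With $\kappa=0$ these are the equations for $n=2$. As in Proposition \ref{PNlocal}, $u_p[X]$ is a smooth vector field on $C^{1,\alpha}$ immersions, and also on $H^{s+1}$ immersions for $s\ge2$, because $H^s(\Sigma)$ is then an algebra.

\section{Enneper surfaces}\label{SNenneper}

We write $\R^3=\Cx\times\R$ and call the factors horizontal and vertical. For an integer $m\ge3$ and $t\in\R$ let
\[
E(t)(z)=\Big(t^2\bar z-\frac{z^{2m+1}}{2m+1},\ \frac{2t}{m+1}\Re z^{m+1}\Big),\qquad z\in\Cx .
\]
This map is harmonic and conformal, with induced metric $r^4|dz|^2$, where $r^2=t^2+|z|^{2m}$. For $t\ne0$ it is the Enneper surface of order $m$, while $E(0)$ is a branched cover of the horizontal plane. We have
\begin{equation}\label{scaling}
E(t)(|t|^{1/m}z)=|t|^{2+1/m}E(\pm1)(z)\qquad\text{for }\pm t>0 .
\end{equation}
Dots denote $t$-derivatives. The singular part of the linearised flow will be
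\[
\sM_0G:=\big(Da(dE)[G]\big)\,d\dot E ,
\]
which acts on linear maps $G:\R^2\to\R^3$. Here $\bar g=|dz|^2$ and $Da$ is the derivative of $a$ as a function of $dX$. We write $|G|$ for the Hilbert--Schmidt norm and $G^{\rm hor}$ for the horizontal part.

\begin{lemma}\label{LMform}
For $t\neq0$ we have
\[
|\sM_0G|\le\frac4r|G|,\qquad -t\ip{\sM_0G,G}\le\frac83\big(|G|^2+\det G^{\rm hor}\big),
\]
and the last expression is non-negative.
\end{lemma}

\begin{proof}
Let $S(F,G)$ be the trace-free part of $F^TG+G^TF$. In terms of the complex bilinear product on $\Cx^3$, its eigenvalues are $\pm4|F_z\cdot G_z|$, and
\[
\ip{S(F,G),S(\tilde F,G)}=32\Re\big[(F_z\cdot G_z)\overline{(\tilde F_z\cdot G_z)}\big].
\]
Differentiating $a=\sqrt{\det g}\,g^{-1}$ at $g=r^4I$ gives
\begin{equation}\label{Da}
Da(dE)[G]=-r^{-4}S(dE,G).
\end{equation}
The first inequality follows from $|E_z|=r^2/\sqrt2$, $|G_z|=|G|/2$ and $|d\dot E|^2=8t^2+4|z|^{2m}\le8r^2$.

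Write $G(z)=(\xi_1z+\xi_2\bar z,\,2\Re(\xi_3z))$. Then $|G|^2=2|\xi_1|^2+2|\xi_2|^2+4|\xi_3|^2$ and $\det G^{\rm hor}=|\xi_1|^2-|\xi_2|^2$, so
\[
Q:=\tfrac13\big(|G|^2+\det G^{\rm hor}\big)=|\xi_1|^2+\tfrac13|\xi_2|^2+\tfrac43|\xi_3|^2\ge0 .
\]
Moreover $2E_z\cdot G_z=t^2\xi_1-z^{2m}\bar\xi_2+2tz^m\xi_3$ and $\dot E_z\cdot G_z=t\xi_1+z^m\xi_3$. With $x=|z|^m/|t|$, the Cauchy--Schwarz inequality yields
\begin{align*}
-t\ip{\sM_0G,G}&=\frac{t}{2r^4}\ip{S(dE,G),S(d\dot E,G)}\\
&\le\frac{8\,(|\xi_1|+x^2|\xi_2|+2x|\xi_3|)(|\xi_1|+x|\xi_3|)}{(1+x^2)^2}
\le8Q\,\frac{\sqrt{(1+3x^2+3x^4)(1+\frac34x^2)}}{(1+x^2)^2}.
\end{align*}
The radicand equals $1+\frac{15}4x^2+\frac{21}4x^4+\frac94x^6$, which is at most $(1+x^2)^4$.
\end{proof}

\section{The surface at the singular time}\label{SNbranched}

\subsection{Velocity and acceleration of a branched surface}

Let $z$ be an oriented coordinate centred at $o\in\Sigma$, defined near the closure of $\Dc=\{|z|<1\}$. We take $\bar g=|dz|^2$ on $\Dc$, and fix $\chi\in C_c^\infty(\Dc,[0,1])$ equal to $1$ near $o$. Call a smooth map $Z:\Sigma\to\R^3$ \emph{admissible} if it is an immersion away from $o$ and $Z=\eta E(0)$ near $\overline\Dc$ for some $\eta>0$.

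Admissible maps exist. Indeed, take $t>0$ small. The boundary of a thin one-sided collar of $E(t)|_{\{|z|\le5\}}$, with rounded corners, is an immersed sphere containing $E(t)|_{\{|z|\le4\}}$. Attach handles elsewhere to obtain $\Sigma$, and interpolate with a fixed cut-off between $E(0)$ on $|z|\le2$ and $E(t)$ on $|z|\ge3$.

For admissible $Z$ we have $a=I$ and $\rho=\eta^2|z|^{4m}$ on $\Dc$. So $P_Z$ is an invertible elliptic operator with smooth coefficients, and \eqref{system} defines smooth fields $u_j=u_j[Z]$. They do not depend on $\bar g$. Put $V=u_p$.

We want to differentiate \eqref{system} in the direction $V$. Let $\omega',\rho',\sB',\sC',\sD'$ be the derivatives at $\tau=0$ of the coefficients of $Z+\tau V$. They are smooth across $o$, since $\rho'=\ip{dZ,dV}$ on $\Dc$. The derivative of $a$ is in general singular at $o$, so we modify it. Let $T$ be the Taylor polynomial of degree $5m$ at $o$ of the horizontal part of $V$, and set
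\[
V^\flat=V-\chi T,\qquad a'=Da(dZ)[dV^\flat],\qquad \sA'=\omega a'+\omega'a .
\]
By \eqref{Da}, only the horizontal part of $V^\flat$ enters $a'$ on $\Dc$, and $|\nabla^la'|=O(|z|^{3m-l})$. Thus $a'\in C^{3m-1}$, and the equations
\begin{equation}\label{derived}
\begin{aligned}
P_Zu_1'&=-d^*\big(\sA'd(u_1+Z)+\sA\,dV\big)-\sB'u_1-\sD',\\
P_Zu_j'&=-d^*(\sA'du_j)-\sB'u_j+\sC'u_{j-1}+\sC u_{j-1}'\qquad(2\le j\le p)
\end{aligned}
\end{equation}
define fields $u_j'\in C^{3m-1}\subset C^{2m+2}$. When $T=0$, \eqref{derived} is the true derivative of \eqref{system}.

For a real function $f$ put $J_lf=(f,\partial_zf,\dots,\partial_z^lf)(o)\in\R\times\Cx^l$, and apply $J_l$ to vector fields componentwise. Note that $J_l$ maps the harmonic polynomials of degree at most $l$ bijectively onto $\R\times\Cx^l$.

\begin{proposition}\label{PNtuning}
There are an admissible $Z$ and a $\kappa$, positive if $n\ge3$ and zero if $n=2$, such that $1+\kappa Z^1>0$, $|\omega-1|\le\frac1{100}$, and
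\begin{equation}\label{jets}
\begin{aligned}
&J_{5m}u_j=0,&&J_{2m+1}u_j'=0\qquad(j<p),\\
&J_{5m}u_p=\eta J_{5m}\dot E(0),\qquad&&J_{2m+1}u_p'=\eta J_{2m+1}\ddot E(0).
\end{aligned}
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{PNtuning}}

Fix an admissible $Z_*$ with $\eta=1$, and take $\bar g$ conformal to its induced metric $g_*$. We may assume that $\bar g=dx_1^2+dx_2^2$ near the closure of a coordinate disc $\Omega$, where $\overline\Omega\cap\overline\Dc=\emptyset$. Let $\theta$ be a smooth function that is positive on $\Omega$, zero elsewhere, and equal to $1$ on a smaller disc $\Omega'$. Put
\[
L=d^*d,\qquad Rf=(L+\theta^2)^{-1}(\theta^2f).
\]
In Steps 1--3 we take $\kappa=0$.

\smallskip
\emph{Step 1: crumpling.} We recall Kuiper's corrugation \cite[Section 4]{CDS}. Let $f$ be a smooth immersion near $\overline\Omega$ with unit normal $\mathbf n$ and metric $g_f$, and let $\xi=df(\operatorname{grad}_{g_f}x_1)$. Let $\varsigma$ be the smooth odd function such that $|\varsigma|$ is less than the first zero of the Bessel function $\mathcal J_0$ and $\mathcal J_0(\varsigma(v))=(1+v^2)^{-1/2}$, with $\varsigma>0$ for $v>0$. Then
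\[
(\Gamma_1+i\Gamma_2)(v,\tau)=\int_0^\tau\big(\sqrt{1+v^2}\,e^{i\varsigma(v)\sin\tau'}-1\big)\,d\tau'
\]
is periodic in $\tau$. The maps
\[
f+\frac1\lambda\Big(\Gamma_1(\theta|\xi|,\lambda x_1)\frac{\xi}{|\xi|^2}+\Gamma_2(\theta|\xi|,\lambda x_1)\frac{\mathbf n}{|\xi|}\Big)
\]
are smooth and equal $f$ outside $\Omega$. As $\lambda\to\infty$ they converge uniformly to $f$, and their metrics converge uniformly to $g_f+\theta^2dx_1^2$. Apply this to $\eta Z_*$, and then once more with $x_2$ in place of $x_1$. For each small $\eta$ we obtain an admissible $Z_\eta$, equal to $\eta Z_*$ outside $\Omega$, with
\[
|Z_\eta-\eta Z_*|\le\eta^2,\qquad|g_{Z_\eta}-\eta^2g_*-\theta^2\bar g|\le\eta^3 .
\]

\smallskip
\emph{Step 2: the limit $\eta\to0$.} Let $Z=Z_\eta+\eta\psi$, where $\psi$ ranges over a bounded subset of a finite-dimensional subspace of $C_c^\infty(\Omega',\R^3)$. All limits below are uniform in $\psi$. For small $\eta$ the map $Z$ is admissible, its metric $g$ is comparable to $(\eta^2+\theta^2)\bar g$ on $\Omega$, and
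\[
a\to I,\qquad\rho\to\theta^2,\qquad Z/\eta\to Z_*+\psi\qquad\text{uniformly.}
\]
Hence $P_Z^{-1}\to(L+\theta^2)^{-1}$ in operator norm, both from $W^{-1,4}$ to $W^{1,4}$ and from $H^{-1}$ to $H^1$. The field $w=u_1+Z$ solves $P_Zw=\rho Z$. So $w/\eta$ converges in $W^{1,4}$, $u_1/\eta$ converges uniformly, and $u_j/\eta$ converges in $W^{1,4}$ for $j\ge2$. By interior regularity they all converge smoothly on compact subsets of $\Dc$.

Write $V=-\delta Z+\eta v$. Then $v$ converges in $W^{1,4}$, and on $\Omega$ the variation of the metric is
\[
g'=-2\delta g+\eta(dZ^Tdv+dv^TdZ).
\]
The $g$-norm of the last term is at most a constant times $\eta(\eta^2+\theta^2)^{-1/2}|dv|$, which tends to zero in $L^4(\Omega)$. Therefore $a'\to0$ and $\rho'\to-2\delta\theta^2$ in $L^4(\Omega)$. Outside $\Omega$ we have $Z=\eta Z_*$. There $\rho'\to0$ in $L^4$, and $a'=Da(dZ_*)[dV^\flat/\eta]$ converges in $L^4$, and in $C^{3m-1}$ near $o$. The first equation of \eqref{derived} reads
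\[
P_Z(u_1'+V)=-d^*(a'dw)-\rho'u_1+\rho V .
\]
After division by $\eta$ its right hand side converges in $H^{-1}$, and then so do those of the remaining equations, one after the other. So each $u_j'/\eta$ converges in $L^2$ and, by interior regularity, in $C^{2m+1}$ near $o$.

Denote the limits of $w/\eta$, $u_j/\eta$, $u_j'/\eta$, $a'$ by $\mathbf w$, $\mathbf u_j$, $\mathbf u_j'$, $\mathbf a'$. They satisfy
\begin{equation}\label{limit}
\begin{gathered}
\mathbf w=R(Z_*+\psi),\qquad\mathbf u_j=R^{j-1}(R-1)(Z_*+\psi),\\
(L+\theta^2)(\mathbf u_1'+\mathbf u_p)=\theta^2(\mathbf u_p+2\delta\mathbf u_1)-d^*(\mathbf a'd\mathbf w),\\
(L+\theta^2)\mathbf u_j'=\theta^2\mathbf u_{j-1}'-d^*(\mathbf a'd\mathbf u_j)\qquad(2\le j\le p),
\end{gathered}
\end{equation}
where $\mathbf a'=0$ on $\Omega$ and $\mathbf a'=Da(dZ_*)[d\mathbf u_p^\flat]$ outside $\Omega$.

\smallskip
\emph{Step 3: solving the limit problem.} We claim that, for every $l$, the map $\varphi\mapsto J_lR\varphi$ sends $C_c^\infty(\Omega')$ onto $\R\times\Cx^l$. Let $\lambda$ be a real linear functional vanishing on the image. Then $\mathcal T=\lambda\circ J_l$ is a distribution supported at $o$, and $\mathcal G=(L+\theta^2)^{-1}\mathcal T$ satisfies $\ip{\mathcal G,\varphi}=\mathcal T(R\varphi)=0$ for $\varphi\in C_c^\infty(\Omega')$. By unique continuation $\mathcal G$ vanishes on the connected set $\Sigma\setminus\{o\}$. So $\mathcal T=L\mathcal G$ annihilates all functions harmonic near $o$, and $\lambda=0$. This proves the claim.

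Let $l_i=5m$ for $i\le p$ and $l_i=2m+1$ for $p<i\le2p$. Choose finite-dimensional spaces $\mathcal V_i\subset C_c^\infty(\Omega',\R^3)$ that $J_{l_i}R$ maps bijectively onto $(\R\times\Cx^{l_i})^3$. On $C_c^\infty(\Omega')$ we have $R(1+L)=1$, so we may write $R^{-i}$ for $(1+L)^i$ there. Non-positive powers of $R$ preserve support in $\Omega'$. Take
\[
\psi=\sum_{i=1}^{2p}R^{1-i}\varphi_i,\qquad\varphi_i\in\mathcal V_i,
\]
and consider the continuous map
\[
\Phi(\varphi_1,\dots,\varphi_{2p})=\big(J_{5m}\mathbf u_1,\dots,J_{5m}\mathbf u_p,\ J_{2m+1}\mathbf u_1',\dots,J_{2m+1}\mathbf u_p'\big).
\]
The contribution of $\varphi_i$ to $\mathbf u_j$ is $(R^{j-i+1}-R^{j-i})\varphi_i$. Outside $\Omega'$ this is zero for $i>j$ and equals $R\varphi_j$ for $i=j$. In particular, for $i>p$ the field $\varphi_i$ does not affect $\mathbf w$ or any $\mathbf u_j$ outside $\Omega'$, and so does not affect $\mathbf a'$, $\mathbf a'd\mathbf w$ or $\mathbf a'd\mathbf u_j$. By \eqref{limit} its contribution to $\mathbf u_j'$ is therefore linear, and equal to
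\[
(R-1)^2R^{j+p-i-1}\varphi_i\quad\text{if }p\ge2,\qquad(3R-1)(1-R^{-1})\varphi_2\quad\text{if }p=1 .
\]
Outside $\Omega'$ this is zero for $i>p+j$ and equals $(1+2\delta)R\varphi_i$ for $i=p+j$. So for every $i$, the $i$th entry of $\Phi$ is a non-zero multiple of $J_{l_i}R\varphi_i$ plus a continuous function of $\varphi_1,\dots,\varphi_{i-1}$. It follows that $\Phi$ is a homeomorphism onto the whole space of jets.

\smallskip
\emph{Step 4: conclusion.} Let $\Phi_{\eta,\kappa}$ be defined like $\Phi$, but with the fields $u_j/\eta$ and $u_j'/\eta$ of $Z_\eta+\eta\psi$. The conditions \eqref{jets} say that $\Phi_{\eta,\kappa}$ takes a certain value, which does not depend on $\eta$ or $\kappa$. Let $\mathcal B$ be the closed unit ball about this value. By Step 2 we can fix $\eta$ so that $|\Phi_{\eta,0}-\Phi|<\frac12$ on the compact set $\Phi^{-1}(\mathcal B)$. For this $\eta$, the map $\Phi_{\eta,\kappa}$ is jointly continuous in $\kappa\ge0$ and the $\varphi_i$. So $|\Phi_{\eta,\kappa}\circ\Phi^{-1}-\mathrm{id}|<1$ on $\mathcal B$ for all small $\kappa$, and by Brouwer's theorem the centre of $\mathcal B$ is attained. The remaining conditions hold once $\kappa$ is small. \qed

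\subsection{Expansion at the branch point}

\begin{lemma}\label{LMexpansion}
For $Z$ as in Proposition \ref{PNtuning} we have $V^\flat=V$, and near $o$
\begin{align*}
u_j&=O(|z|^{5m+1}),&u_j'&=O(|z|^{2m+2})\qquad(j<p),\\
u_p&=\eta\dot E(0)+O(|z|^{3m+2}),&u_p'&=\eta\ddot E(0)+O(|z|^{2m+2}).
\end{align*}
\end{lemma}

\begin{proof}
Over $\Dc$ the hypersurface lies in a hyperplane, so the right hand side of the first equation in \eqref{system} vanishes there. Also $d\omega=O(|z|^{2m})$, and $\sB$ is diagonal. Each component $f$ of $u_j$ therefore satisfies
\begin{equation}\label{local}
f_{z\bar z}=O(|z|^{2m}|df|)+O(|z|^{4m}|f|)+O(|u_{j-1}|),
\end{equation}
where the last term is absent for $j=1$. Suppose inductively that this term is $O(|z|^{5m+1})$. If the lowest non-zero homogeneous term in the Taylor series of $f$ has degree at most $5m$, then it is harmonic by \eqref{local}, and so is detected by $J_{5m}$. By \eqref{jets}, the fields $u_j$ with $j<p$ and the horizontal part of $u_p$ are thus $O(|z|^{5m+1})$. In particular $V^\flat=V$. For the same reason the vertical part $f$ of $u_p$ is $O(|z|^{m+1})$. Then \eqref{local} gives $f_{z\bar z}=O(|z|^{3m})$, so the Taylor polynomial of $f$ of degree $3m+1$ is harmonic, and is determined by \eqref{jets}.

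In \eqref{derived} we have $|\sA'|+|\nabla\sA'|=O(|z|^{3m-1})$. The coefficients $\sB,\sC,\sB',\sC',\sD'$ are $O(|z|^{4m})$, and by \eqref{system} so is $d^*(\sA\,dV)$. Hence $(u_j')_{z\bar z}=O(|z|^{2m})$. The Taylor polynomial of $u_j'$ of degree $2m+1$ is therefore harmonic, and is again determined by \eqref{jets}.
\end{proof}

\section{The flow near the singular time}\label{SNflow}

Fix an even integer $s\ge k+2$, put $m=20s$, and take $Z$ and $\kappa$ from Proposition \ref{PNtuning}. Implicit constants may depend on these choices but not on $t$. We now choose $\bar g$ conformal to the metric of $Z$, still with $\bar g=|dz|^2$ on $\Dc$. Then $a(dZ)=I$ and $g_Z=\eta^2\sigma^2\bar g$, where $\sigma$ is smooth, positive away from $o$, and equal to $|z|^{2m}$ on $\Dc$. Put
\[
b=|t|,\qquad r=(t^2+\sigma)^{1/2}\ge b .
\]

\subsection{An approximate solution}

Define
\[
U(t)=Z+tu_p+\tfrac12t^2u_p',\qquad\hat u_j(t)=u_j+tu_j',\qquad\text{so that}\quad\partial_tU=\hat u_p .
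\]
We say that a time-dependent tensor field $f$ belongs to $\cS^\beta$ if
\[
|\partial_t^i\nabla^lf|\lesssim r^{\beta-i-l/m}\qquad(i\le2,\ l\le s)
\]
for small $t\ne0$. These classes decrease as $\beta$ increases. We have $\cS^\beta\cS^{\beta'}\subset\cS^{\beta+\beta'}$, $t\in\cS^1$ and $r^\beta\in\cS^\beta$. If $f\in\cS^0$ takes values in a compact subset of the domain of a smooth map $\Psi$, then $\Psi(f)\in\cS^0$. Near $o$ we have $dE\in\cS^2$ and $d\dot E\in\cS^1$. Hence, by \eqref{Da},
\[
\sM:=\chi\sM_0\in\cS^{-1}.
\]

\begin{lemma}\label{LMapprox}
The following hold for small $t\ne0$.
\begin{enumerate}
\item[(a)] $r^{-2}dU\in\cS^0$ takes values in a compact set of injective maps. The coefficients of $P_U$ and $P_Z$ differ by $O(b)$ in $C^s$.
\item[(b)] $d\hat u_j\in\cS^2$ for $j<p$, and $d\hat u_p\in\cS^1$. The map $G\mapsto\omega(U)(Da(dU)[G])\,d\hat u_p$ differs from $\sM$ by an element of $\cS^0$.
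\item[(c)] The fields $\hat u_j$ satisfy \eqref{system} for $X=U$ up to errors $d^*F_j+f_j$, where $|\nabla^lF_j|+|\nabla^lf_j|\lesssim b^{2-l/m}$ for $l\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside any fixed neighbourhood of $o$, the function $r$ is bounded below and $U$ is close to the immersion $Z$, so (a) and (b) are clear there. Near $o$, Lemma \ref{LMexpansion} and Taylor's theorem give
\[
U\in\cS^2,\qquad dU-\eta\,dE\in\cS^4,\qquad d\hat u_p-\eta\,d\dot E\in\cS^3,\qquad d\hat u_j\in\cS^3\quad(j<p).
\]
So $r^{-2}dU$ differs by an element of $\cS^2$ from $\eta r^{-2}dE$, which is $\eta$ times an isometry. This proves the first part of (a). By homogeneity it also gives
\[
a(dU)-I\in\cS^2,\qquad\rho(dU)\in\cS^4,\qquad Da(dU)-\eta^{-1}Da(dE)\in\cS^0 .
\]
Since $\omega(U)-1\in\cS^2$, we obtain (b). We also see that the $t$-derivatives of $\sA,\sB,\sC,\sD$ at $U$ are bounded in $C^s$, which completes (a).

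For (c), substitute $U$ and $\hat u_j$ into an equation of \eqref{system}. The difference of its two sides has the form $d^*F(t)+f(t)$, where $F$ and $f$ are sums of products of $\sA,\sB,\sC,\sD$ with $dU$, $\hat u_j$, $d\hat u_j$. By the above, $|\partial_t^2\nabla^lF|+|\partial_t^2\nabla^lf|\lesssim r^{-l/m}$ for $l\le s$. At each point other than $o$, the fields $F$ and $f$ are smooth in $t$ up to $t=0$. Since $V^\flat=V$, equations \eqref{system} and \eqref{derived} say that their first order Taylor polynomials in $t$ contribute nothing to $d^*F+f$. The $l$th derivatives of the remainders are bounded by a multiple of
\[
\int_0^b(b-\tau)\tau^{-l/m}\,d\tau\lesssim b^{2-l/m}.\qedhere
\]
\end{proof}

\subsection{An energy estimate}

We measure derivatives at a scale $h$ somewhat smaller than the scale $b^{1/m}$ in \eqref{scaling}. Let $L$ be the Hodge Laplacian of $\bar g$, and put
\[
h=b^{2/m},\qquad\Lambda=(1+h^2L)^{s/2},\qquad\ip{f,v}_h=\int_\Sigma\ip{\Lambda f,\Lambda v}\,d\bar\mu,\qquad\tn{f}^2=\norm f_h^2+\norm{df}_h^2 .
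\]
The operator $\Lambda$ commutes with $d$ and $d^*$, and $\norm f_h$ is comparable to $\sum_{l\le s}h^l\norm{\nabla^lf}_{L^2}$, uniformly in $h\le1$. We use three standard facts.

\begin{enumerate}
\item[(F1)] If $f\in\cS^\beta$ with $\beta\le0$, then $\norm{\Lambda(fv)-f\Lambda v}_{L^2}\lesssim b^{\beta+1/m}\norm v_h$. Consequently $\norm{fv}_h\le(\sup|f|+O(b^{\beta+1/m}))\norm v_h$. This is the Leibniz rule, since $h^l|\nabla^lf|\lesssim b^{\beta+l/m}$.
\item[(F2)] We have $\norm f_\infty\lesssim h^{-1}\norm f_h$ and $\norm{fv}_h\lesssim h^{-1}\norm f_h\norm v_h$. If $f_0\in\cS^0$ takes values in a compact subset of the domain of a smooth map $\Psi$ and $h^{-1}\norm f_h$ is small, then $\norm{\Psi(f_0+f)-\Psi(f_0)}_h\lesssim\norm f_h$. These are the Sobolev and Moser inequalities for the metrics $h^{-2}\bar g$, which have uniformly bounded geometry.
\item[(F3)] We have $\tn{P_Z^{-1}(d^*F+f)}\lesssim\norm F_h+\norm f_h$. To see this, multiply the $H^{l+1}$ estimate for the fixed operator $P_Z$ by $h^l$ and sum over $l\le s$.
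\end{enumerate}

\begin{lemma}\label{LMenergy}
There are $t_0,c>0$ with the following property. Let $0<b\le t_0$ and $X=U(t)+Y$, where $\tn Y\le b^{5/2}$. Then $X$ is an immersion, and $y=u_p[X]-\hat u_p$ satisfies
\begin{align}
\tn y&\le c\big(b^{-1}\tn Y+b^2\big),\label{rough}\\
t\big(\ip{y,Y}_h+\ip{dy,dY}_h\big)&\le\tfrac{14}5\tn Y^2+cb^3\tn Y .\label{sharp}
\end{align}
\end{lemma}

\begin{proof}
All $o(1)$ terms refer to $b\to0$ and are uniform in $Y$. A factor written as $o(1)$ may be a multiplication operator whose norm for $\norm\cdot_h$ is $o(1)$.

\smallskip
\emph{Step 1: the coefficients.} By (F1),
\[
h^{-1}\big(\norm Y_h+\norm{r^{-2}dY}_h\big)\lesssim b^{1/2-2/m}=o(1).
\]
So $X$ is an immersion, by (F2) and Lemma \ref{LMapprox}(a). Let $\Psi(X,dX)$ be smooth and positively homogeneous of degree $e$ in $dX$. Apply the fundamental theorem of calculus to $r^{2e}\Psi(U+\tau Y,\,r^{-2}dU+\tau r^{-2}dY)$, and then use (F2). This gives
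\begin{equation}\label{linearise}
\Psi(X,dX)-\Psi(U,dU)=\big(\partial_1\Psi+r^{2e}o(1)\big)Y+\big(\partial_2\Psi+r^{2e-2}o(1)\big)dY,
\end{equation}
where $\partial_1\Psi\in\cS^{2e}$ and $\partial_2\Psi\in\cS^{2e-2}$ are evaluated at $(U,dU)$.

The quantities $\sA\,dX$, $\sB$, $\sC$, $\sD$ have $e\ge1$. Their values at $X$ and $U$ therefore differ by $O(\tn Y)$ in the norm $\norm\cdot_h$. For $\sA$ we have $e=0$, and $\norm{\sA_X-\sA_U}_h\lesssim b^{-2}\tn Y\le b^{1/2}$. By (F2) and Lemma \ref{LMapprox}(a) it follows that
\begin{equation}\label{PX}
P_Xv=P_Zv+d^*\big(o(1)\,dv\big)+o(1)\,v .
\end{equation}
Hence (F3) holds for $P_X$ too. Combining \eqref{linearise} with Lemma \ref{LMapprox}(b), we find
\begin{equation}\label{main}
\begin{aligned}
\norm{(\sA_X-\sA_U)d\hat u_j}_h&\lesssim\tn Y\qquad(j<p),\\
\norm{(\sA_X-\sA_U)d\hat u_p-\sM\,dY}_h&=o(1)\,b^{-1}\tn Y .
\end{aligned}
\end{equation}

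\smallskip
\emph{Step 2: the difference equations.} Let $y_j=u_j[X]-\hat u_j$, so that $y=y_p$. Subtracting the equations for $u_j[X]$ and $\hat u_j$ gives
\[
P_Xy_j=-d^*\big((\sA_X-\sA_U)d\hat u_j\big)-(\sB_X-\sB_U)\hat u_j-d^*F_j-f_j+\mathcal R_j,
\]
where
\begin{align*}
\mathcal R_1&=-d^*(\sA_XdX-\sA_UdU)-(\sD_X-\sD_U),\\
\mathcal R_j&=\sC_Xy_{j-1}+(\sC_X-\sC_U)\hat u_{j-1}\qquad(j\ge2).
\end{align*}
By Lemma \ref{LMapprox}(c), $\norm{F_j}_h+\norm{f_j}_h\lesssim b^2$. Induction on $j$, using \eqref{main} and (F3), shows that $\tn{y_j}\lesssim\tn Y+b^2$ for $j<p$. As $\sM\in\cS^{-1}$, the case $j=p$ gives \eqref{rough}.

Write $\epsilon$ for any quantity of the form $o(1)\,b^{-1}\tn Y+O(b^2)$. By \eqref{rough}, \eqref{PX} and \eqref{main},
\begin{equation}\label{yeq}
P_Zy=-d^*(\sM\,dY)+d^*F+f,\qquad\norm F_h+\norm f_h\le\epsilon .
\end{equation}

\smallskip
\emph{Step 3: the term of order zero is negligible.} The operator $P_Z^{-1}d^*$ is bounded from $L^{3/2}$ to $W^{1,3/2}\subset L^2$. Moreover $\norm{\sM\,dY}_{L^{3/2}}\le4\norm{r^{-1}}_{L^6}\norm{dY}_{L^2}$, and $b\norm{r^{-1}}_{L^6}\to0$ by dominated convergence. So \eqref{yeq} gives $\norm y_{L^2}\le\epsilon$. With \eqref{rough} we obtain
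\begin{equation}\label{ysmall}
\norm y_h\lesssim\norm y_{L^2}+h\norm{dy}_h\le\epsilon .
\end{equation}

\smallskip
\emph{Step 4: the leading term.} We have $P_Zy=d^*(\omega_Zdy)+\sB_Zy$. By \eqref{yeq} and \eqref{ysmall}, for all $v\in H^{s+1}$,
\begin{equation}\label{tested}
\big|\ip{dy,dv}_h+\ip{\sM\,dY,dv}_h\big|\le\norm{(\omega_Z-1)dy}_h\norm{dv}_h+\epsilon\tn v .
\end{equation}
By (F1) and Lemma \ref{LMform}, multiplication by $\omega_Z-1$ has norm at most $\frac1{100}+o(1)$, and multiplication by $\sM$ has norm at most $(4+o(1))/b$. Taking $v=y$ in \eqref{tested} and using \eqref{ysmall}, we find
\[
\norm{dy}_h\le5b^{-1}\tn Y+O(b^2).
\]
Put $W=\Lambda Y\in H^1$. By Stokes' theorem, $\int\det(dW)^{\rm hor}\,d\bar\mu=\int dW^1\wedge dW^2=0$. So (F1) and Lemma \ref{LMform} give
\[
-t\ip{\sM\,dY,dY}_h=-t\int\chi\ip{\sM_0dW,dW}\,d\bar\mu+o(1)\norm{dY}_h^2\le\big(\tfrac83+o(1)\big)\norm{dY}_h^2 .
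\]
Now take $v=Y$ in \eqref{tested}, and use \eqref{ysmall} for $\ip{y,Y}_h$. The left hand side of \eqref{sharp} is at most $(\frac83+\frac1{20}+o(1))\tn Y^2+O(b^3)\tn Y$. Since $\frac83+\frac1{20}<\frac{14}5$, this proves \eqref{sharp}.
\end{proof}

\subsection{Proof of Theorem \ref{TMmain}}

For small $\tau\ne0$, let $X_\tau$ be the $H^{s+1}$ solution of \eqref{reduced} with $X_\tau(\tau)=U(\tau)$. We follow it in the direction of increasing $b=|t|$. The difference $Y=X_\tau-U$ satisfies $\partial_tY=y$. Since $b\partial_bh=\frac2mh$, the spectral theorem shows that the time dependence of the norm contributes at most $\frac{2s}m\tn Y^2=\frac1{10}\tn Y^2$ to $\frac12b\partial_b\tn Y^2$. As long as $b\le t_0$ and $\tn Y\le b^{5/2}$, \eqref{sharp} therefore gives
\[
\tfrac12b\,\partial_b\tn Y^2\le\tfrac{29}{10}\tn Y^2+cb^3\tn Y .
\]
Hence $\partial_b(b^{-29/10}\tn Y)\le cb^{-9/10}$, and integration from $|\tau|$ yields
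\begin{equation}\label{Ybound}
\tn Y\le10c\,b^3 .
\end{equation}
Decrease $t_0$, independently of $\tau$, so that $10c\,t_0^{1/2}<1$. Then \eqref{Ybound} strictly improves the assumed bound. By \eqref{rough} the velocity is bounded in $H^{s+1}$. So at the end of any such time interval $X_\tau$ has a limit in $H^{s+1}$, which is an immersion by Lemma \ref{LMenergy}, and the solution continues. Thus $X_\tau$ exists and satisfies \eqref{Ybound} for $|\tau|\le b\le t_0$. Since $h^{-s}=b^{-1/10}$, we have
\begin{equation}\label{final}
\norm Y_{H^{s+1}}\lesssim b^{29/10},\qquad\norm{\partial_tY}_{H^{s+1}}\lesssim b^{19/10}.
\end{equation}

Let $\tau\to0$ from each side. By the Arzel\`a--Ascoli theorem a subsequence converges in $C^{1,\alpha}$, locally uniformly in $t$. The limit $X$ is defined for $0<|t|\le t_0$ and satisfies \eqref{Ybound}. So it consists of immersions, and it solves \eqref{reduced}. It is Lipschitz as a map into $H^{s+1}$, hence $C^1$ by the equation, and it satisfies \eqref{final}. Setting $X(0)=Z$ we obtain
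\[
X\in C^1\big([-t_0,t_0];H^{s+1}\big)\subset C^1\big([-t_0,t_0];C^k\big).
\]
For $n\ge3$ we pass to the hypersurface \eqref{spin}. This proves (i) and (ii).

By Lemma \ref{LMapprox}(a) and \eqref{final}, the metric of the surface $X(t)$ is comparable to $r^4\bar g$, and $|\nabla^2X|\lesssim r^{2-1/m}$. Its second fundamental form is therefore $O(r^{-2-1/m})=O(b^{-2-1/m})$. By \eqref{scaling}, Lemma \ref{LMexpansion} and \eqref{final},
\[
b^{-2-1/m}X(t)(b^{1/m}z)\longrightarrow\eta E(\pm1)(z)\qquad\text{in }C^k_{\rm loc}(\Cx)\text{ as }t\to0^\pm .
\]
The limit is not flat, which gives the matching lower bound. The additional principal curvatures of \eqref{spin} are bounded by $q$. This proves (iii). The final assertion follows from uniqueness in Proposition \ref{PNlocal}. \qed

\section{Smooth initial data in codimension two}\label{SNsmooth}

In $\R^4=\Cx^2$ a branch point can be approached through the holomorphic curves $z\mapsto(tz,z^2)$. This family is linear in $t$, so no acceleration has to be prescribed, and we can argue forward in time.

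\subsection{Equivariant spheres}

Regard $\Sp^2$ as the cylinder with coordinates $(\zeta,\vartheta)$ together with two poles, and consider
\[
X=\big(x(\zeta)e^{i\vartheta},\,y(\zeta)e^{2i\vartheta}\big),\qquad x\text{ real and odd},\quad y\text{ real and even}.
\]
By Proposition \ref{PNlocal} the flow preserves this form. It suffices to work on $\zeta\le0$, where we put $v=e^\zeta$. Let
\[
\gamma=(x,y),\qquad K=\operatorname{diag}(1,2),\qquad\ell=|K\gamma|,\qquad\beta=|\gamma_\zeta|/\ell,\qquad\xi=\int_0^\zeta\beta\,d\zeta' .
\]
The induced metric is $\ell^2(d\xi^2+d\vartheta^2)$. For a field of the same form with profile $f=(f_1,f_2)$, the profile $W=R_Xf$ is the bounded solution of
\begin{equation}\label{W}
-W_{\xi\xi}+K^2W+\ell^2W=\ell^2f .
\end{equation}
The flow is $\gamma_t=W-\delta\gamma$, with $f=\gamma$ if $p=1$ and $f=R_X^{p-1}\gamma-R_X^{p-2}\gamma$ if $p\ge2$.

Suppose that $\xi-\zeta$ and $\log\beta$ are bounded and that $|\gamma_i|\lesssim v^i$ for $i=1,2$. Let $\mathcal K_i$ be the integral operator on $\R$ with kernel $\frac1{2i}e^{-i|\xi-\xi'|}\ell^2(\xi')$, where $i$ is the index. It is compact on the space of odd, or of even, continuous functions with norm $\sup_{\zeta\le0}|\cdot|/v^i$. On $i$th components we have $R_X=(1+\mathcal K_i)^{-1}\mathcal K_i$, and the maximum principle gives $|(R_Xf)_i|\le\mathcal K_i|f_i|$. So $|f_i|+|W_i|\lesssim v^i$. By \eqref{W}, the field $\Xi=W_\xi-KW$ satisfies $\Xi_\xi+K\Xi=\ell^2(W-f)$. Integrating from $-\infty$ gives
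\begin{equation}\label{Xi}
|\Xi|\lesssim v^3 .
\end{equation}
In particular $(e^{-\xi}W_1)_\xi=O(v^2)$. If in addition $\beta=1+O(v)$, it follows that
\begin{equation}\label{alpha}
W_1=\alpha v+O(v^2)
\end{equation}
for some real number $\alpha$.

\subsection{Proof of Theorem \ref{TMsmooth}}

Choose a smooth regular curve $(x^0,y^0)$ with the above parities such that $y^0>0$, $(x^0,y^0)=(0,v^2)$ for $\zeta\le-1$, and $x^0\ge0$ on $\zeta\le0$ with $x^0\not\equiv0$. Let $\gamma^0=\lambda(x^0,y^0)$, and let $\alpha_0$ be its coefficient in \eqref{alpha}. The operator $\mathcal K_1$ is proportional to $\lambda^2$. It maps non-zero odd functions that are non-negative on $\zeta\le0$ to functions of the same kind whose quotient by $v$ has a positive limit at $-\infty$. Hence, as $\lambda\to0$,
\[
\lim_{\zeta\to-\infty}(R_X^j\gamma^0)_1/v=\lambda^{2j+1}(c_j+o(1)),\qquad c_j>0\quad(j\ge1).
\]
We may therefore fix $\lambda$ with $\alpha_0\ne0$. Changing the sign of $x^0$ if necessary, we have $\alpha_0<0$.

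As initial datum take $\gamma^0+(\varepsilon\chi_0v,0)$ on $\zeta\le0$, extended by parity. Here $\chi_0$ is a cut-off equal to $1$ for $\zeta\le-1$ and to $0$ near $\zeta=0$. Near the pole this surface is $(\varepsilon z,\lambda z^2)$ with $z=ve^{i\vartheta}$. So for small $\varepsilon>0$ it is a smooth immersion, and $\beta=1$ for $\zeta\le-1$. Its maximal flow is smooth. Suppose that on some interval $[0,t_1]$ of existence
\begin{equation}\label{boot}
\frac{|x(t)-x(0)|}v+\frac{|y(t)-y(0)|}{v^2}+\frac1v\Big|\log\frac{\beta(t)}{\beta(0)}\Big|\le\varepsilon^{1/2}\qquad(\zeta\le0).
\end{equation}
The left hand side extends continuously to the pole, so its supremum is continuous in $t$. We show that $t_1\lesssim\varepsilon$ and that the left hand side is in fact $O(\varepsilon)$, with constants independent of $\varepsilon$ and $t_1$. For small $\varepsilon$, \eqref{boot} then holds on the whole forward interval of existence, and this interval is bounded.

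Under \eqref{boot} we have $v^2\lesssim\ell\lesssim v$, and \eqref{Xi} and \eqref{alpha} hold uniformly. Written in the variable $\zeta$, the operator $\mathcal K_1$ and the function $x$ are within $O(\varepsilon^{1/2})$ of those of $\gamma^0$ in the weighted norm above. So $\alpha(t)\le\alpha_0/2$ for small $\varepsilon$. The number $x_*(t)=\lim_{\zeta\to-\infty}x/v$ starts at $\varepsilon$, and cannot vanish while $X$ is an immersion at the pole. Therefore
\begin{equation}\label{xstar}
\dot x_*=\alpha-\delta x_*\le\alpha_0/2<0,
\end{equation}
and $t_1\lesssim\varepsilon$. As $|W_i|+|\gamma_i|\lesssim v^i$, the first two terms of \eqref{boot} are $O(\varepsilon)$.

For the third term, put $\Theta=\gamma_\xi-K\gamma$. Since $|\gamma_\xi|=|K\gamma|=\ell$, we have $2\ip{\gamma_\xi,\Theta}=|\Theta|^2$. Differentiating in $t$ at fixed $\zeta$ gives
\[
(\log\beta)_t=\frac{\ip{\Theta,KW}+\ip{\gamma_\xi,\Xi}}{\ell^2},\qquad\Theta_t=\Xi-\delta\Theta-(\log\beta)_t\,\gamma_\xi ,
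\]
and hence
\[
(\beta|\Theta|^2)_t=2\beta\ip{\Theta,\Xi-\delta\Theta}.
\]
For $-1\le\zeta\le0$ the quantity $(\log\beta)_t$ is bounded, which suffices there. For $\zeta\le-1$ we have $\Theta(0)=0$, so \eqref{Xi} gives $|\Theta|\lesssim\varepsilon v^3$. Also \eqref{alpha} gives $|x-x_*v|\lesssim\varepsilon v^2$, so that $\ell\gtrsim x_*v+v^2$. Using \eqref{xstar} to change the variable from $t$ to $x_*$, we conclude that
\[
\int_0^{t_1}|(\log\beta)_t|\,dt\lesssim\int_0^{t_1}\Big(\frac{\varepsilon v^2}{x_*^2+v^2}+v\Big)dt\lesssim\varepsilon v .
\]
So the third term of \eqref{boot} is $O(\varepsilon)$ as well. \qed

\begin{thebibliography}{99}

\bibitem{BHM11} M. Bauer, P. Harms and P. W. Michor, \emph{Sobolev metrics on shape space of surfaces}, J. Geom. Mech. 3 (2011), 389--438.

\bibitem{BHM20} M. Bauer, P. Harms and P. W. Michor, \emph{Fractional Sobolev metrics on spaces of immersions}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 62.

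\bibitem{BMW} M. Bauer, C. Maor and B. Wirth, \emph{Completeness of reparametrization-invariant Sobolev metrics on the space of surfaces}, arXiv:2512.01566.

\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, in Nonlinear Partial Differential Equations, Abel Symp. 7, Springer, 2012, 83--116; arXiv:0905.0370.

\bibitem{EM} D. G. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970), 102--163.

\bibitem{EPTKD} I. Eckstein, J.-P. Pons, Y. Tong, C.-C. J. Kuo and M. Desbrun, \emph{Generalized surface flows for mesh processing}, Symposium on Geometry Processing (2007), 183--192.

\bibitem{Gr} M. A. Grayson, \emph{A short note on the evolution of a surface by its mean curvature}, Duke Math. J. 58 (1989), 555--558.

\bibitem{Hu} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984), 237--266.

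\bibitem{Ku} N. H. Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. 17 (1955), 545--556, 683--689.

\bibitem{Me} F. Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. 129 (1990), 223--240.

\bibitem{MM} P. W. Michor and D. Mumford, \emph{Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms}, Doc. Math. 10 (2005), 217--245.

\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem{PP} U. Pinkall and K. Polthier, \emph{Computing discrete minimal surfaces and their conjugates}, Experiment. Math. 2 (1993), 15--36.

\bibitem{PT} P. I. Plotnikov and J. F. Toland, \emph{A proof of H\'elein's conjecture on boundedness of conformal factors when $n=3$}, arXiv:2010.15017.

\bibitem{RN} R. J. Renka and J. W. Neuberger, \emph{Minimal surfaces and Sobolev gradients}, SIAM J. Sci. Comput. 16 (1995), 1412--1427.

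\bibitem{SWW} P. Schrader, G. Wheeler and V.-M. Wheeler, \emph{On the $H^1(ds)$-gradient flow for the length functional}, J. Geom. Anal. 33 (2023); arXiv:2102.07305.

\bibitem{SWW2} P. Schrader, G. Wheeler and V.-M. Wheeler, \emph{Homogeneous Sobolev gradient flow of the length functional}, arXiv:2603.18504.

\bibitem{Ve} J. J. L. Vel\'azquez, \emph{Curvature blow-up in perturbations of minimal cones evolving by mean curvature flow}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 21 (1994), 595--628.

\end{thebibliography}

\end{document}
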